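\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{polyrule}{Rule}

\newcommand{\TPE}{\textsc{Trivially Perfect Editing}}
\newcommand{\TPC}{\textsc{Trivially Perfect Completion}}
\newcommand{\TPD}{\textsc{Trivially Perfect Deletion}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title{A linear vertex-kernel for \TPE{}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\TPE{} asks whether a graph can be made trivially perfect, that is, free of induced paths and cycles on four vertices, by changing the adjacency of at most $k$ pairs of vertices. In \TPC{} edges may only be added, and in \TPD{} they may only be removed. Dumas, Perez and Todinca gave kernels with $O(k^3)$ vertices for the three problems, and the best bound known for each of them is now $O(k^2)$. We prove that \TPE{} and \TPC{} admit kernels with $O(k)$ vertices, and that \TPD{} admits a kernel with $O(k\log k)$ vertices. Our algorithms are deterministic. They either reject the instance or return an induced subgraph with the same optimum as the input.
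\end{abstract}

\section*{Introduction}

In an edge modification problem we are given a graph $G$ and an integer $k$, and we must reach a fixed class of graphs by modifying at most $k$ pairs of vertices. The \emph{completion} version allows only additions of edges, the \emph{deletion} version only removals, and the \emph{editing} version both. When the class has finitely many forbidden induced subgraphs, the three versions are fixed-parameter tractable~\cite{Cai96}. A finer question is how far an instance can be shrunk in polynomial time. A \emph{kernel} with $h(k)$ vertices is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance with at most $h(k)$ vertices and parameter at most $k$. The survey~\cite{CDFG23} covers the many results of this kind.

Our target class is that of trivially perfect, or quasi-threshold, graphs. These are the graphs with no induced $P_4$ or $C_4$, or equivalently the comparability graphs of rooted forests. They underlie the definition of tree-depth, and editing towards them has been proposed as a way to detect hierarchical communities in networks~\cite{NG13}.

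\paragraph{Related work.}
The three problems are NP-complete~\cite{BBD06,NG13}. Guo~\cite{Guo07} announced a cubic vertex-kernel for completion. The first polynomial kernels for editing and deletion, with $O(k^7)$ vertices, are due to Drange and Pilipczuk~\cite{DP18}. Dumas, Perez and Todinca~\cite{DPT21} lowered the bound to $O(k^3)$. A quadratic vertex-kernel for completion was found by Bathie, Bousquet, Cao, Ke and Pierron~\cite{BBC22}, and Dumas and Perez~\cite{DuP23} then obtained $O(k^2)$ vertices for all three versions. To our knowledge these quadratic bounds were the best known.

The proofs in~\cite{DPT21,DuP23} cut the forest of an optimal solution into $O(k)$ unmodified pieces, called modules and combs, and reduce every piece separately. A piece is kept large enough to withstand all $k$ modifications, so this approach stops at $k^2$.

\paragraph{Our contribution.}
We give kernels with $O(k)$ vertices for \TPE{} (Theorem~\ref{thm:edit}) and \TPC{}, and a kernel with $O(k\log k)$ vertices for \TPD{} (Theorem~\ref{thm:variants}). Our rules only remove vertices whose removal preserves the optimum. For such rules a linear bound is best possible, as the disjoint union of $k$ copies of $P_4$ shows. We have not tried to optimize the constants.

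We first round a linear program to a \emph{skeleton}, a tree that describes $G$ correctly apart from $O(k)$ pairs and from the inside of some pendant sets of total size $O(k)$. The skeleton takes the place of a constant-factor approximate solution. We then show that the part of the tree that must be kept is proportional to these defects.

Several ideas come from earlier work. Combs were introduced in~\cite{DP18,DPT21}, and we follow~\cite{DPT21,DuP23} in using unaffected vertices to control an unknown solution. Looking for a part of an approximate solution that carries few modifications is the idea behind the linear kernel of Bessy et al.~\cite{BFG11} for \textsc{Feedback Arc Set in Tournaments}, and our use of Hall's theorem is close to the conflict packing of Paul, Perez and Thomass\'e~\cite{PPT16}. Local bounds on the number of modifications, together with sparse paths in a tree, were used by Crespelle, Pellerin and Thomass\'e~\cite{CPT22} in their $O(k^2\log k)$ vertex-kernel for \textsc{Cograph Editing}.

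\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:rules} states our two reduction rules, given a skeleton, and proves them safe. Section~\ref{sec:skeleton} shows how to compute a skeleton, and Section~\ref{sec:size} counts the vertices of a reduced instance. Completion and deletion are treated in Section~\ref{sec:variants}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The input graph is $G=(V,E)$, with $n=|V|$, and $N(u)$ and $N[u]$ are the open and closed neighborhoods in $G$ unless a subscript names another graph. Vertices with equal closed neighborhoods are \emph{true twins}, and a class of true twins is a \emph{critical clique}.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\centerline{\underline{\TPE}}
\textbf{\textsf{Input}}: A graph $G=(V,E)$ and an integer $k\ge 0$.\\
\textbf{\textsf{Question}}: Is there a trivially perfect graph $H$ on $V$ with $|E\triangle E(H)|\le k$?
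\end{minipage}}
\end{center}

To treat the three versions together we speak of \emph{allowed} pairs: all pairs for editing, the non-edges of $G$ for completion, and the edges of $G$ for deletion. The \emph{edits} of a graph $H$ on $V$ are the pairs of $E\triangle E(H)$, and $\cost(H)$ is their number. A vertex is \emph{affected} if it belongs to an edit. A \emph{solution} is a trivially perfect graph on $V$ whose edits are allowed, and $\opt(G)$ is the least cost of a solution. By heredity, $\opt(G-v)\le\opt(G)$ for every vertex $v$. We say that removing $v$ is \emph{safe} if equality holds.

\paragraph{Trivially perfect graphs.}
In a rooted tree $T$, every node counts as its own ancestor and descendant, and $T_u$ is the set of descendants of $u$. Two nodes are \emph{comparable} if one is an ancestor of the other. The root is at the top.

A \emph{model} on a set $V$ is a tree on $V\cup\{0\}$ rooted at an extra node $0$. Its graph has vertex set $V$, two distinct vertices being adjacent when they are comparable. A graph is trivially perfect if and only if it is the graph of a model (see~\cite{YCC96}), and we apply the words edit, cost and solution to models as well. In a trivially perfect graph, adjacent vertices have nested closed neighborhoods. In each of its models, a critical clique occupies a path whose nodes, except possibly the last, have exactly one child, and the clique may be ordered arbitrarily along this path. Adding a true twin preserves the class.

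For $X\subseteq V$, we write $T[X]$ for the model on $X$ that inherits the ancestor relation of $T$. A \emph{stem} is the set of ancestors of a node. To \emph{hang} a model on a stem $A$ is to identify its root with the lowest node of $A$. Among the old vertices, the new ones are then adjacent exactly to those of $A$. The following facts are immediate.

\begin{observation}\label{obs:stems}
In any model, the following sets are stems: the intersection of two stems; the set of nodes comparable with both of two incomparable nodes; the set of nodes of a stem that are comparable with a given node.
\end{observation}

\section{Kernelization algorithm for \TPE{}}\label{sec:rules}

The algorithm works on the following approximate description of $G$.

\begin{definition}[Skeleton]
Let $T$ be a model on $V$ and $Z\subseteq V$ a set of leaves of $T$, called \emph{loose}. A \emph{block} is the set of all loose children of a node. An \emph{error} is a pair of vertices, not contained in a block, on which $G$ and the graph of $T$ disagree. The pair $(T,Z)$ is a \emph{skeleton} of $G$ if all errors are allowed.

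The \emph{mass} $\mu(u)$ of a vertex $u$ is the number of errors containing $u$, plus one if $u$ is loose. We put $\mu(X)=\sum_{u\in X}\mu(u)$ and call $m=\mu(V)$ the mass of the skeleton. A vertex of mass zero is \emph{clean}.
\end{definition}

Thus $G$ is arbitrary inside a block, while a clean vertex is adjacent in $G$ exactly to the other vertices comparable with it. Section~\ref{sec:skeleton} provides a skeleton with $m=O(k)$. In this section we fix a skeleton $(T,Z)$, and tree terminology refers to $T$ unless another model is named.

Here is the plan. If an optimal solution affects many clean vertices in a region of small mass, we would like to rebuild that region as in $T$ and get a cheaper solution. This requires the solution to agree with $T$ at the boundary of the region. We first mark $O(m)$ vertices so that agreement is guaranteed at all branching nodes of the unmarked tree. These nodes cut the unmarked tree into paths. We then use a matching argument to find, on one of these paths, a vertex that has an unaffected true twin and can be removed.

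Only the proof of Lemma~\ref{lem:comb} is specific to editing. Everything else in this section holds for the three versions once that lemma is available.

\subsection{Comparing the skeleton with an optimal solution}\label{sec:setting}

Both safeness proofs are by contradiction, in the following \emph{standard setting}: $v$ is a clean vertex with $\opt(G-v)<\opt(G)$, the graph $H$ is an optimal solution of $G-v$, and $T'$ is a model of $H$.

A clean vertex other than $v$ is \emph{damaged} if it is affected by $H$, and \emph{intact} otherwise. Apart from $v$, an intact vertex is comparable with the same nodes in $T$ and in $T'$. For a node $t$ that is not loose, let $A(t)$ be the set of its ancestors in $T$ other than $v$. We call $t$ \emph{stable} if $A(t)$ is a stem of $T'$, and \emph{unstable} otherwise. The root is stable.

Let $T^*$ be the model on $V$ obtained from $T$ by replacing every block $B$ with $T'[B]$, hung at the same place. It agrees with $H$ inside the blocks and with $T$ on all other pairs. Hence every edit of $T^*$ is an error or an edit of $H$, and $T^*$ affects no clean vertex.

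\begin{observation}\label{obs:exchange}
In the standard setting, let $T''$ be a model on $V\setminus\{v\}$ that agrees on each pair with $T'$ or with $T^*$, and agrees with $T^*$ on every pair meeting a set $X$. Then the \emph{new edits} of $T''$, those that are not edits of $H$, are errors. If there are $\eta$ of them, then $X$ contains at most $2\eta$ damaged vertices.
\end{observation}

\begin{proof}
A new edit is an edit of $T^*$ but not of $H$, hence an error. So $T''$ is a solution. If $X$ contains $y$ damaged vertices, then at least $y/2$ edits of $H$ are not edits of $T''$. As $H$ is optimal, $y/2\le\eta$.
\end{proof}

\begin{observation}\label{obs:lca}
In the standard setting, let $u$ and $w$ be incomparable nodes, each of them intact or stable. Then their lowest common ancestor $t$ is stable.
\end{observation}

\begin{proof}
If both are stable, then $A(t)=A(u)\cap A(w)$. If both are intact, they are incomparable in $T'$, and $A(t)$ is the set of nodes comparable with both in $T'$. If $u$ is intact and $w$ is stable, then $A(t)$ is the set of nodes of $A(w)$ comparable with $u$ in $T'$. Observation~\ref{obs:stems} applies in each case.
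\end{proof}

\subsection{Marking dense combs}

Our combs have the same shape as those of~\cite{DP18,DPT21}, but they are taken in the skeleton and may contain errors and loose vertices.

\begin{definition}[Comb]
Let $c\ne0$ be an ancestor of $b$. The \emph{comb} with \emph{top} $c$ and \emph{bottom} $b$ is the pair $(C,Y)$, where the \emph{shaft} $C$ is the vertex set of the path from $c$ to $b$, and the set $Y$ of \emph{teeth} consists of the descendants of $c$ that are incomparable with $b$. The vertices of the comb are those of $C\cup Y$. The comb is \emph{dense} if $|Y|\le 4\mu(C\cup Y)$.
\end{definition}

\begin{lemma}\label{lem:comb}
In the standard setting, let $t$ be an unstable node and $p$ its lowest stable ancestor. Then $t$ belongs to a dense comb $(C,Y)$ whose top is a child of $p$, and at most one child of $t$ lies outside $Y$.
\end{lemma}

\begin{proof}
Let $c$ be the child of $p$ with $t\in T_c$. We take $c$ as the top, and choose the bottom $b$ using Observation~\ref{obs:lca}.
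\begin{itemize}
\item \emph{Case 1: $T_c$ has no stable node.} The intact vertices of $T_c$ are then pairwise comparable. Let $b\in T_c$ be a leaf that is a descendant of all of them. Here $C\cup Y=T_c$.
\item \emph{Case 2: $T_c$ has a stable node.} Then one stable node $b\in T_c$ is an ancestor of all the others. By the choice of $p$ we have $t\notin T_b$.
\end{itemize}
In both cases $t\in C\cup Y$ and at most one child of $t$ is outside $Y$. Moreover $Y$ has no intact vertex: in Case~2, the lowest common ancestor of $b$ and such a vertex would be a stable node of $T_c$ strictly above $b$. It remains to prove that the comb is dense.

Let $V''=V$ if $v\in Y$, and $V''=V\setminus\{v\}$ otherwise. We shall build a solution $T''$ of $G[V'']$ that agrees with $T^*$ on all pairs meeting $Y$. Let $\Delta$ be the number of edits of $T''$ disjoint from $Y$, minus the number of edits of $H$ disjoint from $Y$. If $Y$ contains $y$ damaged vertices, then
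\[
\cost(T'')\le\cost(H)+\mu(Y)+\Delta-y/2 .
\]
If $v\notin Y$, then $Y$ has $y$ clean vertices and $\cost(T'')\ge\cost(H)$. If $v\in Y$, then $Y$ has $y+1$ clean vertices and $\cost(T'')\ge\opt(G)\ge\cost(H)+1$. Either way $Y$ has at most $2\mu(Y)+2\Delta$ clean vertices, so
\begin{equation}\label{eq:teeth}
|Y|\le 3\mu(Y)+2\Delta .
\end{equation}
It is therefore enough to achieve $\Delta\le2\mu(C)$.

In Case~1, restrict $T'$ to the vertices outside $T_c$ and hang $T^*[T_c\cap V'']$ on $A(p)$. This gives $\Delta=0$.

In Case~2, put $C'=C\setminus\{v\}$ and $q=|C'|$. In $T'$, the stem $A(b)$ consists of $A(p)$ followed by $C'$ in some order. For $0<j<q$, let $\Gamma_j$ be the set of vertices of $H$ outside $A(b)\cup Y$ that have exactly $j$ of their $T'$-ancestors in $C'$. We call these vertices \emph{stray}. Remove $Y$ and the stray vertices from $T'$. The vertices of $C'$ are now true twins, and we reorder them as in $T$. Then $A(s)$ is a stem for every $s\in C$, so we can attach $Y$ exactly as in $T^*$. Only the stray vertices remain to be put back.

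Let $\alpha=|\Gamma_j\cap T_b|$ and $\beta=|\Gamma_j\setminus T_b|$. In $T$, the first $\alpha$ vertices are comparable with all of $C'$, and the other $\beta$ with none of $C'$. So $H$ disagrees with $T$ on
\[
(q-j)\alpha+j\beta\ \ge\ q\min(\alpha,\beta)
\]
pairs between $\Gamma_j$ and $C'$. Hang $T'[\Gamma_j]$ on $A(p)$ if $\alpha\le\beta$, and on $A(b)$ otherwise. The number of disagreements becomes $q\min(\alpha,\beta)$. Hence the number of edits between $\Gamma_j$ and $C'$ grows by at most twice the number of errors between these sets. After doing this for every $j$, no other pair disjoint from $Y$ has changed, and $\Delta\le2\mu(C)$.
\end{proof}

A vertex is \emph{marked} if it is loose or is a tooth of some dense comb. The set $R$ of marked vertices depends only on $G$ and the skeleton, and can be computed in polynomial time since there are at most $n^2$ combs. It is closed under taking descendants, so the other nodes form a subtree containing $0$, which we call the \emph{trunk}. A \emph{junction} is the root or a node with at least two children in the trunk. Lemma~\ref{lem:comb} gives the following.

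\begin{observation}\label{obs:junction}
In the standard setting, every junction is stable.
\end{observation}

Delete from the trunk the edges joining each junction to its children. The components other than $\{0\}$ are paths, called \emph{segments}. The parent of the top of a segment is a junction, and its bottom is a junction or a leaf of the trunk. For a trunk vertex $s$, let $R_s$ be the set of marked vertices whose lowest unmarked ancestor is $s$. For a set $J$ of trunk vertices, let
\[
\Omega(J)=J\cup\bigcup_{s\in J}R_s\qquad\text{and}\qquad\nu(J)=\mu(\Omega(J)).
\]

\begin{polyrule}\label{rule:leaf}
If the bottom of a segment $\sigma$ is a leaf of the trunk and $\nu(\sigma)=0$, remove a vertex of $\sigma$ from $G$.
\end{polyrule}

\begin{lemma}\label{lem:rule1}
Rule~\ref{rule:leaf} is safe.
\end{lemma}

\begin{proof}
Otherwise the removed vertex $v$, which is clean, puts us in the standard setting. Let $c$ be the top of $\sigma$ and $p$ its parent. Then $p$ is stable, and $T_c=\Omega(\sigma)$ has only clean vertices. Restrict $T'$ to the vertices outside $T_c$ and hang $T[T_c]$ on $A(p)$. This is a solution of $G$ of cost at most $\cost(H)$, a contradiction.
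\end{proof}

\subsection{Reducing long segments}

Let $\sigma$ be a segment with top $c$. A vertex is \emph{under} $\sigma$ if it belongs to $T_c\setminus\Omega(\sigma)$; such a vertex is a proper descendant of the bottom of $\sigma$. An error \emph{crosses} $\sigma$ if one of its ends is under $\sigma$ and the other is outside $T_c$.

\begin{lemma}\label{lem:cross}
In the standard setting, an error that crosses a segment containing an intact vertex is an edit of $H$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the segment, $c$ its top, $b$ its bottom, $p$ the parent of $c$, and $r\in\sigma$ intact. Let the error be $uw$, with $u$ under $\sigma$ and $w\notin T_c$. Since $u$ exists, $b$ is a junction, so $A(p)\subseteq A(b)$ are stems of $T'$. As $u\notin A(b)$ is comparable with $r\in A(b)$ in $T'$, it is a $T'$-descendant of $r$. If $w\in A(p)$, then $w$ is an ancestor of $r$, hence of $u$, in both $T$ and $T'$. Otherwise $w$ is incomparable with $r$, hence with $u$, in both. Thus $H$ agrees with $T$ on $uw$, and so disagrees with $G$.
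\end{proof}

\begin{lemma}\label{lem:rebuild}
In the standard setting, let $\mathcal B$ be a set of segments, and let $\chi$ be the number of errors that cross a member of $\mathcal B$ and are not edits of $H$. Then $X=\bigcup_{\sigma\in\mathcal B}\Omega(\sigma)$ contains at most $2\chi+2\sum_{\sigma\in\mathcal B}\nu(\sigma)$ damaged vertices.
\end{lemma}

\begin{proof}
Split $V\setminus(X\cup\{v\})$ into \emph{parts}. The part $V_0$ holds the vertices that are under no member of $\mathcal B$. Any other vertex goes to $V_\sigma$, where $\sigma$ is the lowest member of $\mathcal B$ that it is under. Each block lies within one part or within one set $\Omega(\sigma)$.

We build a model $T''$, starting from $T'[V_0]$ and processing $\mathcal B$ from top to bottom. Let $\sigma\in\mathcal B$ have bottom $b$, and let $p$ be the parent of its top. We hang $T^*[\Omega(\sigma)\setminus\{v\}]$ on $A(p)$, which makes $A(b)$ a stem, and then we hang $T'[V_\sigma]$ on $A(b)$. We must check that $A(p)$ is a stem when it is used. It is a stem of $T'$ by Observation~\ref{obs:junction}, so it induces a stem in every restriction of $T'$. If no member of $\mathcal B$ lies above $\sigma$, then $A(p)\subseteq V_0\cup\{0\}$ and we are done. Otherwise let $\sigma'$ be the lowest such member and $b'$ its bottom. Then $A(p)=A(b')\cup(A(p)\cap V_{\sigma'})$, which is a stem because $T'[V_{\sigma'}]$ was hung on $A(b')$.

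In $T''$, the ancestors of a vertex outside its own part, or its own set $\Omega(\sigma)$, are the same as in $T$, except for $v$. So $T''$ agrees with $T'$ inside each part and with $T^*$ on all other pairs. A new edit is therefore an error that meets $X$ or joins two different parts. In the second case exactly one of its ends is under some $\sigma\in\mathcal B$, and the error crosses $\sigma$. We conclude by Observation~\ref{obs:exchange}.
\end{proof}

An error may cross many segments, and we can afford to count it only once. Define the \emph{capacity} of a segment by
\[
\capa(\sigma)=\Big\lfloor\frac{|\sigma|-3\nu(\sigma)}2\Big\rfloor-1 .
\]
A set $\mathcal P$ of segments of nonnegative capacity is \emph{protected} if every error that crosses a member of $\mathcal P$ can be assigned to a member of $\mathcal P$ that it crosses, so that each $\sigma\in\mathcal P$ receives at most $\capa(\sigma)$ errors.

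\begin{lemma}\label{lem:hall}
One can compute in polynomial time a protected set $\mathcal P$ with $\sum_{\sigma\notin\mathcal P}\capa(\sigma)\le m/2$.
\end{lemma}

\begin{proof}
Start with all segments of nonnegative capacity. If the current set is not protected, Hall's theorem and a matching algorithm give a set $F$ of errors, each crossing a current segment, such that the current segments crossed by errors of $F$ have total capacity less than $|F|$. Discard these segments and repeat. The errors of $F$ cross no remaining segment, so the successive sets $F$ are disjoint. There are at most $m/2$ errors in all.
\end{proof}

From now on $\mathcal P$ is the set given by Lemma~\ref{lem:hall}.

\begin{lemma}\label{lem:few}
In the standard setting, every $\sigma\in\mathcal P$ has at most $3\nu(\sigma)+1$ vertices that are not intact.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of members of $\mathcal P$ with no intact vertex. By Lemma~\ref{lem:cross}, an error that crosses a member of $\mathcal B$ and is not an edit of $H$ must be assigned to a member of $\mathcal B$. By Lemma~\ref{lem:rebuild}, the members of $\mathcal B$ thus contain at most $\sum_{\sigma\in\mathcal B}(2\capa(\sigma)+2\nu(\sigma))$ damaged vertices in total. But each $\sigma\in\mathcal B$ contains at least $|\sigma|-\nu(\sigma)-1>2\capa(\sigma)+2\nu(\sigma)$ of them. Hence $\mathcal B=\emptyset$.

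Now apply Lemma~\ref{lem:rebuild} to a single segment $\sigma\in\mathcal P$. Lemma~\ref{lem:cross} gives $\chi=0$, so $\sigma$ has at most $2\nu(\sigma)$ damaged vertices. Any other vertex of $\sigma$ that is not intact is $v$ or has positive mass.
\end{proof}

The next lemma controls where these vertices lie on the segment.

\begin{lemma}\label{lem:between}
In the standard setting, let $r$ and $r'$ be intact vertices of a segment, with $r$ strictly above $r'$. Let $I$ be the set of vertices strictly between them, and $J=I\cup\{r\}$. Then $I$ contains at most $2\nu(J)$ damaged vertices.
\end{lemma}

\begin{proof}
Let $Y=\bigcup_{s\in J}R_s$, so that $N[r]$ is the disjoint union of $N[r']$ and $Y$. Then $r$ and $r'$ are true twins in $H^\circ=H-(I\cup Y)$, and their critical clique $K$ in $H^\circ$ is contained in $A(r)\cup T_{r'}$. Take a model of $H^\circ$ in which $K\cap A(r)$ lies above $K\cap T_{r'}$. Insert the path $I\setminus\{v\}$ between these two sets, and attach $Y\setminus\{v\}$ as in $T^*[V\setminus\{v\}]$, with the lowest vertex of $K\cap A(r)$ playing the role of $r$. Call the result $T''$.

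The model $T''$ agrees with $H$ on $H^\circ$. It agrees with $T^*$ on the pairs meeting $I$ and on the pairs inside $Y$. Consider a pair $uw$ with $u\in Y\setminus\{v\}$ and $w\in V(H^\circ)$. If $w\in K$ or $w\notin N[r]$, then $T''$ agrees with $T^*$ on $uw$. Otherwise $w$ is adjacent in $H$ to $r$ and $r'$, and there are two cases.
\begin{itemize}
\item If $N_{H^\circ}[w]\supsetneq N_{H^\circ}[r]$, then $uw$ is an edge of the graph of $T''$. It is also an edge of $H$, since nestedness forces $N_H[w]\supseteq N_H[r]$, and $u\in N_H[r]$.
\item If $N_{H^\circ}[w]\subsetneq N_{H^\circ}[r']$, then $uw$ is not an edge of the graph of $T''$. It is not an edge of $H$ either, since $N_H[w]\subseteq N_H[r']$ and $u\notin N_H[r']$.
\end{itemize}
So Observation~\ref{obs:exchange} applies with $X=I$. All new edits are errors meeting $I\cup Y\subseteq\Omega(J)$, so there are at most $\nu(J)$ of them.
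\end{proof}

\begin{polyrule}\label{rule:twin}
Remove from $G$ a vertex $v$ of a segment $\sigma\in\mathcal P$ that satisfies the following conditions:
\begin{enumerate}[label=(\alph*),nosep]
\item $v$ is not among the first $3\nu(\sigma)+1$ or the last $3\nu(\sigma)+1$ vertices of $\sigma$;
\item $R_v=\emptyset$;
\item $|J|>5\nu(J)$ for every subpath $J$ of $\sigma$ that contains $v$.
\end{enumerate}
\end{polyrule}

\begin{lemma}\label{lem:rule2}
Rule~\ref{rule:twin} is safe.
\end{lemma}

\begin{proof}
By (a) and (b), $v$ has a unique child $v'$, and $v'\in\sigma$. By (c) applied to $\{v,v'\}$, both vertices are clean, so they are true twins in $G$. Suppose that the removal is not safe, and consider the standard setting. The vertex $v'$ is not intact, since otherwise adding $v$ to $H$ as a true twin of $v'$ would give a solution of $G$ of the same cost.

Let $I$ be the maximal subpath of $\sigma$ that contains $v$ and $v'$ and has no intact vertex. By (a) and Lemma~\ref{lem:few}, it contains neither end of $\sigma$. So it lies between two intact vertices $r$ and $r'$ of $\sigma$. With $J=I\cup\{r\}$, Lemma~\ref{lem:between} gives $|I|\le3\nu(J)+1$. As $|I|\ge2$, we get $\nu(J)\ge1$, and then $|J|\le3\nu(J)+2\le5\nu(J)$. This contradicts (c).
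\end{proof}

\section{Computing a skeleton}\label{sec:skeleton}

This section proves the following statement.

\begin{lemma}\label{lem:skeleton}
There is a polynomial-time algorithm that, given $(G,k)$, either correctly reports that $\opt(G)>k$ or returns a skeleton of $G$ of mass at most $15000k$.
\end{lemma}

A linear program will determine the tree on the vertices that are not loose. Placing the loose vertices is then an instance of uniform metric labeling, for which we use the following result.

\begin{lemma}[Kleinberg and Tardos~\cite{KT02}]\label{lem:KT}
Given a graph on a set $W$, a finite set of labels and nonnegative integer costs $c(z,s)$, let the cost of a labeling $\pi$ of $W$ be $\sum_{z\in W}c(z,\pi(z))$ plus the number of edges whose ends have different labels. A labeling of cost at most twice the minimum can be found in deterministic polynomial time.
\end{lemma}

To show that a cheap labeling exists, we need a partition lemma. It follows the usual route of dominating a metric by a tree metric and cutting the tree at randomly shifted depths. For trivially perfect graphs this loses only a constant factor.

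\begin{lemma}\label{lem:partition}
Let $H$ be a trivially perfect graph, $\rho$ a pseudometric on $V(H)$, and $\delta>0$. Then $V(H)$ has a partition into sets of $\rho$-diameter at most $\delta$ such that at most $\frac{18}{\delta}\sum_{uw\in E(H)}\rho(u,w)$ edges join different sets.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Fix a model of $H$; it has a single vertex of depth $1$. A vertex has \emph{rank} $i$ if its depth is in $[2^i,2^{i+1})$. For every $i\ge0$, pick an integer $j_i$ uniformly at random in this interval. For a vertex $w$ of rank $i$ and $0\le s<i$, let $h_s(w)$ be its ancestor of depth $j_s$. Join every vertex $w$ of rank $i\ge1$ to $h_{i-1}(w)$ by an edge of length $\rho(w,h_{i-1}(w))$. This defines a tree $\Theta$ on $V(H)$, whose distance function $\rho_\Theta$ is at least $\rho$.

Let $w$ have rank $i$, and let $u$ be a proper ancestor of $w$ of rank $r$. The tree $\Theta$ contains the walk $w,h_{i-1}(w),\dots,h_{r-1}(w),u$ if $r\ge1$, and the walk $w,h_{i-1}(w),\dots,h_0(w)=u$ if $r=0$. Bounding each step by the triangle inequality through $w$, we get
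\[
\rho_\Theta(u,w)\le\rho(u,w)+2\sum_{s=\max(r-1,0)}^{i-1}\rho(w,h_s(w)).
\]
Fix $w$ and sum over $u$. The term of index $s$ occurs for fewer than $2^{s+2}$ vertices $u$. Its expectation is $2^{-s}\sum_a\rho(w,a)$, where $a$ ranges over the ancestors of $w$ of rank $s$. Summing over $w$ as well, we find that for some choice of the $j_i$,
\[
\sum_{uw\in E(H)}\rho_\Theta(u,w)\le9\sum_{uw\in E(H)}\rho(u,w).
\]
Let $\lambda(w)$ be the distance in $\Theta$ from $w$ to the vertex of rank $0$. Pick $\theta$ uniformly in $[0,1)$, and delete the edges of $\Theta$ whose ends have different values of $\lfloor\theta+2\lambda(\cdot)/\delta\rfloor$. Every vertex is within distance $\delta/2$ of the highest vertex of its component, so the components have diameter at most $\delta$. Two vertices $u$ and $w$ are separated with probability at most $2\rho_\Theta(u,w)/\delta$. Some value of $\theta$ therefore gives the required partition.
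\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
We describe a construction that succeeds whenever $\opt(G)\le k$, and we assume this inequality in the analysis. If the construction does not produce a skeleton of the stated mass, the algorithm reports that $\opt(G)>k$.

\medskip\noindent\emph{Step 1: the linear program.}
Each pair $uw$ has a variable $e_{uw}\in[0,1]$. Write $x_{uw}=1-e_{uw}$ if $uw\in E$, and $x_{uw}=e_{uw}$ otherwise, and let $y_u=\sum_{w\ne u}x_{uw}$. We require $\sum_{uw}x_{uw}\le k$, and $x_{uw}=0$ if $uw$ is not allowed. For all distinct $a,b,c,d$ we require
\begin{equation}\label{eq:path}
e_{ab}+e_{bc}+e_{cd}-e_{ac}-e_{bd}\le2 .
\end{equation}
For $\ell\in V$, $a\in N(\ell)$ and $z\notin N[\ell]$ there is a further variable $\psi_{\ell a}(z)\in[0,1]$, subject to
\begin{equation}\label{eq:potential}
|\psi_{\ell a}(z)-e_{az}|\le y_\ell,\qquad
|\psi_{\ell a}(z)-\psi_{\ell a}(z')|\le1-e_{zz'}\quad\text{for all } z'\notin N[\ell]\cup\{z\}.
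\end{equation}
This program is feasible. Indeed, let $e$ be the adjacency function of an optimal solution. Then \eqref{eq:path} holds because there is no induced $P_4$ or $C_4$. If $\ell$ is affected, take $\psi_{\ell a}=0$. Otherwise take $\psi_{\ell a}(z)=e_{az}$; this satisfies \eqref{eq:potential}, since $e_{az}=e_{zz'}=1$ and $e_{az'}=0$ would violate \eqref{eq:path} for $(\ell,a,z,z')$.

Compute a feasible point. Let $\eps=1/100$ and $U=\{u: y_u<\eps\}$. Then $|V\setminus U|\le200k$.

\medskip\noindent\emph{Step 2: classifying the vertices.}
Adjacent vertices $u,u'\in U$ have nested closed neighborhoods in $G$. Otherwise, for $a\in N[u]\setminus N[u']$ and $d\in N[u']\setminus N[u]$, the left side of \eqref{eq:path} for $(a,u,u',d)$ would be at least $3-2\eps$. Let $L\subseteq U$ contain one vertex for each inclusion-minimal member of $\{N[u]:u\in U\}$. Then $L$ is independent, and each $u\in U$ satisfies $N[\ell]\subseteq N[u]$ for some $\ell\in L$.

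For $a\notin L$, let $\Lambda(a)=N(a)\cap L$. Distinct vertices $a,b\notin L$ satisfy the following.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item If neither of $\Lambda(a),\Lambda(b)$ contains the other, then $e_{ab}<2\eps$.
\item If $\Lambda(a)\cap\Lambda(b)\ne\emptyset$ and $|\Lambda(a)|\ge2$, then $e_{ab}>1-2\eps$.
\end{enumerate}
For (A1), apply \eqref{eq:path} to $(\ell,a,b,\ell')$ with $\ell\in\Lambda(a)\setminus\Lambda(b)$ and $\ell'\in\Lambda(b)\setminus\Lambda(a)$. For (A2), apply it to $(\ell',a,\ell,b)$ with $\ell\in\Lambda(a)\cap\Lambda(b)$ and $\ell'\in\Lambda(a)\setminus\{\ell\}$. Together they show that any two sets $\Lambda(a)$ are nested or disjoint.

We partition $V\setminus L$ as follows.
\begin{itemize}
\item $W$ is the set of vertices $z$ with $\Lambda(z)=\emptyset$.
\item $S$ is the set of vertices $a$ with $\Lambda(a)\neq\emptyset$ such that $e_{ab}\ge1/2$ for every $b\notin L\cup\{a\}$ with $\Lambda(a)\cap\Lambda(b)\ne\emptyset$.
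\item By (A2), each remaining vertex $b$ has $\Lambda(b)=\{\ell\}$ for some $\ell$. We put it in the set $B_\ell$.
\end{itemize}
We have $U\setminus L\subseteq S$. Indeed, a vertex $u\in U\setminus L$ is not in $W$. If $\Lambda(u)=\{\ell\}$, then $N[\ell]\subseteq N[u]$, so $e_{ub}>1-\eps$ for all $b\in N(\ell)\setminus\{u\}$. We also have:
\begin{enumerate}[label=(A\arabic*),leftmargin=*,start=3]
\item If $b\in B_\ell$ and $z\in W$, then $e_{bz}<1/2+\eps$.
\end{enumerate}
To see this, take $b'\in N(\ell)\setminus\{b\}$ with $e_{bb'}<1/2$ and apply \eqref{eq:path} to $(z,b,\ell,b')$.

For $a\in S$, let
\[
P(a)=\{z\in W: e_{az}\ge0.9\},\qquad Q(a)=\{z\in W: e_{az}\le0.1\},\qquad f(a)=|W\setminus(P(a)\cup Q(a))|.
\]
Then $\sum_{a\in S}f(a)\le10k$. For distinct $a,a'\in S$ and $z\in W$ the following hold.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item If $\Lambda(a)\cap\Lambda(a')=\emptyset$, then $e_{az}+e_{a'z}<1+3\eps$.
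\item If $\Lambda(a)\supsetneq\Lambda(a')$, then $e_{az}>e_{a'z}-3\eps$.
\item If $\Lambda(a)=\Lambda(a')$, then $P(a)\cap Q(a')$ or $P(a')\cap Q(a)$ is empty.
\end{enumerate}
For (B1) and (B2), take $\ell\in\Lambda(a)\setminus\Lambda(a')$. Then (B1) follows from (A1) and \eqref{eq:path} for $(\ell,a,z,a')$, and (B2) follows from (A2) and \eqref{eq:path} for $(\ell,a,a',z)$. For (B3), vertices $z\in P(a)\cap Q(a')$ and $z'\in P(a')\cap Q(a)$ would make the left side of \eqref{eq:path} for $(z,a,a',z')$ at least $0.9+0.5+0.9-0.2>2$.

\medskip\noindent\emph{Step 3: the tree.}
Order each class of vertices of $S$ with equal $\Lambda$ by non-increasing $|P(a)|$. Make $a$ a proper ancestor of $a'$ if $\Lambda(a)\supsetneq\Lambda(a')$, or if $\Lambda(a)=\Lambda(a')$ and $a$ comes first. This is a model on $S$ in which two vertices are comparable exactly when their sets $\Lambda$ meet. Make each $\ell\in L$ a child of its lowest neighbor in $S$, or of $0$ if it has none, and make the vertices of $B_\ell$ children of $\ell$. Each $z\in W$ will be a child of a node $\pi(z)\in S\cup\{0\}$, chosen in Step~5. The loose vertices are those of $W$ and of the sets $B_\ell$. They lie outside $U$, so there are at most $200k$ of them.

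Whatever $\pi$ is, no error meets $L$. Consider a pair that avoids $L$, is not inside a set $B_\ell$, is not inside $W$, and is not between $S$ and $W$. If its ends are comparable, its $e$-value is at least $1/2$, by the definition of $S$. Otherwise its $e$-value is less than $1/2+\eps$, by (A1) and (A3). If such a pair is an error, its $x$-value thus exceeds $1/3$. So there are at most $3k$ such errors, and they are allowed.

\medskip\noindent\emph{Step 4: few pairs are inverted.}
Call $(a,z)\in S\times W$ \emph{inverted} if $z\in P(a)\cap Q(a')$ for some proper ancestor $a'\in S$ of $a$. We claim that there are at most $20k$ inverted pairs. Fix $a$, let $D$ be the set of $z$ such that $(a,z)$ is inverted, and assume $D\neq\emptyset$. For each $z\in D$, choose a proper ancestor $a_z$ with $z\in Q(a_z)$. By (B2) we have $\Lambda(a_z)=\Lambda(a)$, so $|P(a_z)|\ge|P(a)|$. By (B3) we have $P(a_z)\cap Q(a)=\emptyset$. Therefore
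\[
|P(a)\setminus P(a_z)|\le|P(a_z)\setminus P(a)|\le f(a).
\]
For distinct $z,z'\in D$, we have $z\notin P(a_{z'})$ or $z'\notin P(a_z)$: this is clear if $a_z=a_{z'}$, and follows from (B3) otherwise. Also $z\notin P(a_z)$. By averaging, some $P(a_z)$ misses at least half of $D$. As $D\subseteq P(a)$, we get $|D|\le2f(a)$, and the claim follows.

\medskip\noindent\emph{Step 5: placing $W$.}
For $z\in W$ and $s\in S\cup\{0\}$, let $c(z,s)$ be the number of errors between $z$ and $S$ when $\pi(z)=s$. The errors inside $W$ are the edges of $G[W]$ whose ends have different parents. So the number of errors not counted in Step~3 is the cost of $\pi$ in the sense of Lemma~\ref{lem:KT}. We show that some labeling is cheap.

For $z,z'\in W$, let $\rho(z,z')$ be the maximum of $|\psi_{\ell a}(z)-\psi_{\ell a}(z')|$ over $\ell\in L$ and $a\in N(\ell)$, or $0$ if there is no such choice. This is a pseudometric, and \eqref{eq:potential} gives, for $z\neq z'$,
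\begin{equation}\label{eq:rho}
\rho(z,z')\le1-e_{zz'}\qquad\text{and}\qquad|e_{az}-e_{az'}|<\rho(z,z')+2\eps\quad\text{for all }a\in S.
\end{equation}
Let $H$ be an optimal solution of $G$. The sum of $\rho$ over the edges of $H[W]$ is at most $2k$, since an edge of $G$ contributes at most its $x$-value and an added edge at most $1$. Apply Lemma~\ref{lem:partition} to $H[W]$ with $\delta=\eps$. We get a partition of $W$ into clusters such that at most $3600k$ edges of $H$, hence at most $3601k$ edges of $G$, join different clusters.

For a cluster $K$, let $X_K$ be the set of $a\in S$ for which there is $z\in K\cap P(a)$ with $(a,z)$ not inverted. By \eqref{eq:rho}, $e_{az}>0.87$ for all $a\in X_K$ and $z\in K$. By (B1), the members of $X_K$ are pairwise comparable. Label all of $K$ by the lowest one, or by $0$ if $X_K=\emptyset$. Now let $az$ be an error with $a\in S$ and $z\in K$.
\begin{itemize}
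\item If $a$ is an ancestor of the label, then $az\notin E$. By the definition of $X_K$, some vertex of $K$ is outside $Q(a)$. So $x_{az}=e_{az}>0.07$ by \eqref{eq:rho}.
\item Otherwise $az\in E$ and $a\notin X_K$. So either $(a,z)$ is inverted, or $z\notin P(a)$ and $x_{az}>0.1$.
\end{itemize}
There are thus at most $15k+20k$ errors between $S$ and $W$, and this labeling costs at most $3636k$.

The algorithm takes for $\pi$ the labeling of Lemma~\ref{lem:KT}, which costs at most $7272k$. The resulting skeleton has mass at most $200k+2(3k+7272k)\le15000k$.
\end{proof}

\section{Bounding the size of a reduced instance}\label{sec:size}

Dense combs may overlap. We count the marked vertices with an analogue for combs of the Vitali covering lemma.

\begin{lemma}\label{lem:vitali}
Every family $\mathcal D$ of combs has a subfamily $\mathcal D'$ of pairwise vertex-disjoint combs such that
\[
\Big|\bigcup_{(C,Y)\in\mathcal D}Y\Big|\le5\sum_{(C,Y)\in\mathcal D'}|Y| .
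\]
\end{lemma}

\begin{proof}
We first note that in a family of combs with a common top $c$, the union of the teeth is covered by the teeth of at most two members. If the bottoms are pairwise comparable, take the lowest one. Otherwise take two incomparable bottoms whose lowest common ancestor $t$ has minimum depth. The teeth of these two combs cover every vertex of $T_c$ that is not an ancestor of $t$. By the choice of $t$, all bottoms are comparable with $t$, so no ancestor of $t$ is a tooth.

Now scan $\mathcal D$ by non-increasing number of teeth, and put a comb in $\mathcal D'$ if it is disjoint from those already chosen. Every comb of $\mathcal D$ meets a chosen comb with at least as many teeth. Fix $(C,Y)\in\mathcal D'$, with top $c$. It suffices to show that the combs $(C_1,Y_1)$ that meet it and satisfy $|Y_1|\le|Y|$ have at most $5|Y|$ teeth altogether. Let $c_1$ and $b_1$ be the top and bottom of such a comb. Note that $c$ and $c_1$ are comparable.

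Suppose first that $C\cap C_1=\emptyset$. If $c_1$ is above $c$, then $c\in Y_1$ because the combs meet. This gives $T_c\subseteq Y_1$ and $|Y_1|>|Y|$, which is excluded. So $c_1$ is below $c$, and then $c_1\in Y$ and $Y_1\subseteq Y$.

Consider now the combs with $C\cap C_1\ne\emptyset$, which include $(C,Y)$. If $Y_1\setminus T_c$ is nonempty, it is the set of teeth of the comb with top $c_1$ and bottom $c$. These sets are nested, so their union has size at most $|Y|$. The set $Y_1\cap T_c$ is contained in the set of teeth of the comb with top $c$ and bottom $b_1$. The latter set is contained in $Y\cup Y_1$, so it has size at most $2|Y|$. By the first paragraph, the union of the sets $Y_1\cap T_c$ has size at most $4|Y|$.
\end{proof}

\begin{lemma}\label{lem:count}
If neither Rule~\ref{rule:leaf} nor Rule~\ref{rule:twin} applies, then $n\le2|R|+23m$.
\end{lemma}

\begin{proof}
The sets $\Omega(\sigma)$ are disjoint, so $\sum_\sigma\nu(\sigma)\le m$. Since Rule~\ref{rule:leaf} does not apply, at most $m$ segments end in a leaf of the trunk. Every other segment ends in a node with at least two children in the trunk, so there are at most $2m$ segments.

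Every segment satisfies $|\sigma|\le2\capa(\sigma)+3\nu(\sigma)+3$. By Lemma~\ref{lem:hall}, the segments outside $\mathcal P$ have at most $m+\sum_{\sigma\notin\mathcal P}(3\nu(\sigma)+3)$ vertices in total.

Every vertex of a segment $\sigma\in\mathcal P$ violates a condition of Rule~\ref{rule:twin}. At most $6\nu(\sigma)+2$ of them violate~(a). Those violating~(c) are covered by subpaths $J$ with $|J|\le5\nu(J)$. In a minimal such cover no vertex lies in three subpaths, so there are at most $10\nu(\sigma)$ of them. Over all segments, at most $|R|$ vertices violate~(b).

Altogether at most $m+16m+6m+|R|$ vertices are unmarked.
\end{proof}

\begin{theorem}\label{thm:edit}
\TPE{} admits a kernel with $O(k)$ vertices. More precisely, in polynomial time one can either correctly report that $\opt(G)>k$, or find an induced subgraph $G'$ of $G$ with $O(k)$ vertices and $\opt(G')=\opt(G)$.
\end{theorem}

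\begin{proof}
Run the algorithm of Lemma~\ref{lem:skeleton}. If it reports $\opt(G)>k$, return the negative instance $(P_4,0)$. Otherwise compute $R$, the segments and $\mathcal P$. If one of the two rules applies, remove one vertex and start again, with a new skeleton. There are at most $n+1$ rounds, each taking polynomial time, and the optimum is preserved by Lemmas~\ref{lem:rule1} and~\ref{lem:rule2}.

When no rule applies, use Lemma~\ref{lem:vitali} on the family of all dense combs. The chosen combs are disjoint and dense, so they have at most $4m$ teeth in total. Hence $|R|\le|Z|+20m\le21m$. By Lemma~\ref{lem:count}, the current graph has at most $65m=O(k)$ vertices.
\end{proof}

\section{Kernels for trivially perfect completion/deletion}\label{sec:variants}

Two proofs used the fact that all pairs are allowed: the placement of $W$ in Lemma~\ref{lem:skeleton}, and the placement of the stray vertices in Lemma~\ref{lem:comb}. We adapt them in turn, keeping their notation.

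\begin{lemma}\label{lem:skeleton2}
Lemma~\ref{lem:skeleton} holds for deletion and for completion.
\end{lemma}

\begin{proof}
For deletion, every error of the labeling exhibited in Step~5 is an edge or has positive $x$-value, so it is allowed. Raise $c(z,s)$ to $7272k+1$ whenever the choice $\pi(z)=s$ creates an error that is not allowed. The labeling returned by Lemma~\ref{lem:KT} still costs at most $7272k$, so it avoids these choices.

For completion, order each class in Step~3 by non-decreasing $|Q(a)|$ instead. Call $(a,z)$ inverted if $z\in Q(a)\cap P(a')$ for some proper descendant $a'\in S$ of $a$. Step~4, with $P$ and $Q$ exchanged and descendants in place of ancestors, shows that at most $20k$ pairs are inverted.

Let $K$ be a connected component of $G[W]$. All edges of $G$ have $e$-value $1$, so $\rho$ vanishes on $K$. By \eqref{eq:rho}, every $a\in S$ with a neighbor in $K$ has $K\subseteq P(a)$. These vertices $a$ are pairwise comparable by (B1). Label $K$ by the lowest one, or by $0$ if there is none. This labeling is computable in polynomial time and has no error inside $W$. An error $az$ between $S$ and $W$ is a non-edge with $a$ an ancestor of $\pi(z)$, so it is allowed. Since $z\in P(\pi(z))$, either $(a,z)$ is inverted or $x_{az}>0.1$. Hence there are at most $30k$ such errors.
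\end{proof}

\begin{lemma}\label{lem:comb-completion}
Lemma~\ref{lem:comb} holds for completion.
\end{lemma}

\begin{proof}
For every $j$, hang $T'[\Gamma_j\cap T_b]$ on $A(b)$ and $T'[\Gamma_j\setminus T_b]$ on $A(p)$. A pair between these two sets is incomparable in $T$ and is not inside a block. It is a non-edge of $G$, because all errors are non-edges, so it is not an edit of $T''$. The pairs between $\Gamma_j$ and $C'$ now agree with $T$. Thus all new edits are errors, $T''$ is a solution, and $\Delta\le\mu(C)$.
\end{proof}

For deletion, separating $\Gamma_j\cap T_b$ from $\Gamma_j\setminus T_b$ may destroy edges that have no end in the comb. We account for them by calling more combs dense. The definition is by induction on the depth of the top, deepest first. Let $(C,Y)$ have bottom $b$, and let $u$ be a proper descendant of $b$. Consider $u$ together with the tops of all dense combs that lie in $T_b\setminus\{b\}$ and contain the parent of $u$. Let $h(b,u)$ be the distance in $T$ from $b$ to the parent of the highest of these vertices. Put
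\[
\varphi(C,Y)=\sum_{u\in T_b\setminus\{b\}}\mu(u)\min\Big(1,\frac{|C|}{h(b,u)}\Big),
\]
where the minimum is $1$ if $h(b,u)=0$. For deletion, the comb is \emph{dense} if $|Y|\le4\big(\mu(C\cup Y)+\varphi(C,Y)\big)$. The dense combs can still be listed in polynomial time.

\begin{lemma}\label{lem:comb-deletion}
With this definition, Lemma~\ref{lem:comb} holds for deletion.
\end{lemma}

\begin{proof}
We use induction on the depth of $p$, deepest first. Case~1 is unchanged. In Case~2, by \eqref{eq:teeth}, it suffices to place the stray vertices so that $T''$ is a solution and $\Delta\le\mu(C)+\varphi(C,Y)$. Note that vertices comparable in $T$ are adjacent in $G$, because all errors are edges.

For $u\in T_b\setminus\{b\}$, let $g(u)\in T_b$ be its lowest stable proper ancestor. Then
\begin{equation}\label{eq:h}
h(b,u)\le\dist(b,g(u)).
\end{equation}
This is clear if $g(u)$ is the parent of $u$. Otherwise it follows from the induction hypothesis applied to that parent. For each stable $g\in T_b$, let $K_g$ be the set of stray vertices $u\in T_b$ with $g(u)=g$. No stray vertex lies in $A(g)$, since this stem of $T'$ contains $A(b)$.

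We claim that every edge $uw$ of $H$ with $u\in K_g$ and $w\notin K_g\cup A(b)$ is an error. As $uw\in E$, we must show that $u$ and $w$ are incomparable in $T$ and not in a common block. This is clear if $w\notin T_b$. If $w\in T_b$, then $w$ is stray, because it has the same $T'$-ancestors in $A(b)$ as $u$. So $g(w)\ne g(u)$, and in particular $u$ and $w$ have different parents. If $u$ were an ancestor of $w$, then $g(w)\neq g(u)$ would force $u\in A(g(w))$, which is impossible. The other direction is symmetric, and the claim follows.

Next we show that
\begin{equation}\label{eq:far}
|K_g|\cdot\dist(b,g)\le\mu(K_g).
\end{equation}
In the original model $T'$, remove $K_g$ and hang $T'[K_g]$ on $A(g)$. The result is a solution of $G-v$. By the claim it loses at most $\mu(K_g)$ edges of $H$. Each vertex of $K_g$ gains an edge to the $T'$-lowest vertex of $A(b)$, and edges to the at least $\dist(b,g)-1$ vertices of $A(g)\setminus A(b)$. So \eqref{eq:far} follows from the optimality of $H$.

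We now place the stray vertices. For each $g$ with $\dist(b,g)\le|C|$, hang $T'[K_g]$ on $A(b)$. This adds only edges of $G$, and loses at most $\mu(K_g)$ edges. Hang the restriction of $T'$ to all other stray vertices on $A(p)$. Among the pairs disjoint from $Y$, the only further edges lost join these vertices to $C$. Those with their stray end outside $T_b$ are errors, so there are at most $\mu(C)$ of them. A set $K_g$ with $\dist(b,g)>|C|$ loses at most $|C||K_g|\le\mu(K_g)|C|/\dist(b,g)$ edges, by \eqref{eq:far}. With \eqref{eq:h}, we obtain $\Delta\le\mu(C)+\varphi(C,Y)$.
\end{proof}

\begin{lemma}\label{lem:marked-deletion}
For deletion, $|R|=O(m\log n)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the family of dense combs whose set of teeth is nonempty and inclusion-maximal among dense combs. Let $\mathcal D'$ be given by Lemma~\ref{lem:vitali}. Then
\[
|R|\le21m+20\sum_{(C,Y)\in\mathcal D'}\varphi(C,Y).
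\]
We show that the coefficient of each $\mu(u)$ in the last sum is at most $5+2\ln n$. Only combs whose bottom is a proper ancestor of $u$ contribute. Their shafts are disjoint subpaths of the path from the root to the parent $u'$ of $u$, and we may assume $u'\ne0$. Among the dense combs containing $u'$, let $(C_0,Y_0)$ have the highest top $c_0$. Such a comb exists, since $(\{u'\},\emptyset)$ is dense. Let $\Pi$ be the path from $c_0$ to $u'$, and let $t$ be its last vertex in $C_0$.

At most three contributing shafts meet $\Pi$. Indeed, at most one contains $c_0$ and at most one contains $t$. Any other lies within $C_0$ or within $Y_0$, so the teeth of its comb form a subset of $Y_0$. By maximality they form the whole of $Y_0$, and by disjointness there is at most one such comb.

Every other contributing comb $(C,Y)$ has its bottom $b$ strictly above $c_0$, and $h=h(b,u)$ is the distance from $b$ to the parent of $c_0$. The vertices of $C$ are at distances $h+1,\dots,h+|C|$ from $c_0$, and
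\[
\min\Big(1,\frac{|C|}h\Big)\le\frac{2|C|}{h+|C|}\le2\sum_{i=h+1}^{h+|C|}\frac1i .
\]
The shafts are disjoint, so these terms add up to at most $2(1+\ln n)$.
\end{proof}

\begin{theorem}\label{thm:variants}
\TPC{} admits a kernel with $O(k)$ vertices, and \TPD{} admits a kernel with $O(k\log k)$ vertices. Both algorithms either correctly reject the instance or return an induced subgraph with the same optimum.
\end{theorem}

\begin{proof}
Use the algorithm of Theorem~\ref{thm:edit}, with Lemma~\ref{lem:skeleton2} in place of Lemma~\ref{lem:skeleton}, and Lemma~\ref{lem:comb-completion} or~\ref{lem:comb-deletion} in place of Lemma~\ref{lem:comb}. For completion the count is unchanged. For deletion, Lemmas~\ref{lem:count} and~\ref{lem:marked-deletion} show that the number $n$ of vertices of the reduced graph satisfies $n=O(k\log n)$. Hence $n=O(k\log k)$.
\end{proof}

\section{Conclusion}

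We have lowered the quadratic bounds of~\cite{BBC22,DuP23} to $O(k)$ vertices for editing and completion, and to $O(k\log k)$ vertices for deletion. We do not know whether deletion also has a linear vertex-kernel. The logarithm enters only through \eqref{eq:far}, which lets a set of mass $\mu$ send $\mu/d$ vertices a distance $d$ up the skeleton, for any $d$. Our constants are large, mainly because of the rounding in Section~\ref{sec:skeleton}. The rules are safe for every skeleton, however, so they can also be run on a heuristic solution, taken as a skeleton with no loose vertex. Finally, it would be interesting to know whether a similar approximate tree leads to a subquadratic vertex-kernel for \textsc{Cograph Editing}.

\begin{thebibliography}{99}

\bibitem{BBC22}
G.~Bathie, N.~Bousquet, Y.~Cao, Y.~Ke, and T.~Pierron.
(Sub)linear kernels for edge modification problems toward structured graph classes.
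\emph{Algorithmica}, 84, 2022.

\bibitem{BFG11}
S.~Bessy, F.~V. Fomin, S.~Gaspers, C.~Paul, A.~Perez, S.~Saurabh, and S.~Thomass\'e.
Kernels for feedback arc set in tournaments.
\emph{Journal of Computer and System Sciences}, 77(6):1071--1078, 2011.

\bibitem{BBD06}
P.~Burzyn, F.~Bonomo, and G.~Dur\'an.
NP-completeness results for edge modification problems.
\emph{Discrete Applied Mathematics}, 154(13):1824--1844, 2006.

\bibitem{Cai96}
L.~Cai.
Fixed-parameter tractability of graph modification problems for hereditary properties.
\emph{Information Processing Letters}, 58(4):171--176, 1996.

\bibitem{CDFG23}
C.~Crespelle, P.~G. Drange, F.~V. Fomin, and P.~Golovach.
A survey of parameterized algorithms and the complexity of edge modification.
\emph{Computer Science Review}, 48:100556, 2023.

\bibitem{CPT22}
C.~Crespelle, R.~Pellerin, and S.~Thomass\'e.
A quasi-quadratic vertex kernel for cograph edge editing.
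arXiv:2212.14814, 2022.

\bibitem{DP18}
P.~G. Drange and M.~Pilipczuk.
A polynomial kernel for trivially perfect editing.
\emph{Algorithmica}, 80, 2018. arXiv:1412.7558.

\bibitem{DuP23}
M.~Dumas and A.~Perez.
An improved kernelization algorithm for Trivially Perfect Editing.
In \emph{IPEC 2023}, volume 285 of LIPIcs, pages 15:1--15:17, 2023. arXiv:2306.16899.

\bibitem{DPT21}
M.~Dumas, A.~Perez, and I.~Todinca.
A cubic vertex-kernel for Trivially Perfect Editing.
arXiv:2105.08549, 2021.

\bibitem{Guo07}
J.~Guo.
Problem kernels for NP-complete edge deletion problems: split and related graphs.
In \emph{ISAAC 2007}, 2007.

\bibitem{KT02}
J.~Kleinberg and \'E.~Tardos.
Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.
\emph{Journal of the ACM}, 49(5), 2002.

\bibitem{NG13}
J.~Nastos and Y.~Gao.
Familial groups in social networks.
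\emph{Social Networks}, 35(3), 2013.

\bibitem{PPT16}
C.~Paul, A.~Perez, and S.~Thomass\'e.
Linear kernel for Rooted Triplet Inconsistency and other problems based on conflict packing technique.
\emph{Journal of Computer and System Sciences}, 82(2), 2016.

\bibitem{YCC96}
J.-H. Yan, J.-J. Chen, and G.~J. Chang.
Quasi-threshold graphs.
\emph{Discrete Applied Mathematics}, 69(3), 1996.

\end{thebibliography}

\end{document}
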